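\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

\title{\Large The Grothendieck Constant is Larger than 1.7735}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best known lower bound on the real Grothendieck constant is $K_G\ge1.773$, proved by Heilman, Jones and Malavolta with a large computer certificate. We prove that $K_G>1.7735$ by an argument that can be checked with a calculator.

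The hard instance is the Hermite projection game $\Pi_1-0.696\,\Pi_3$. Our main tool is the sharp inequality $\|P\|_1\le\sqrt{2/\pi}\,\|P\|_2$ for the third Wiener chaos, which we obtain by applying Stein's method twice at an extremizer.
\end{abstract}

\section{Introduction}

The real \emph{Grothendieck constant} $K_G$ is the least $K$ such that every real matrix $(A_{ij})$ satisfies
\[
\max_{\|x_i\|_2=\|y_j\|_2=1}\sum_{i,j}A_{ij}\langle x_i,y_j\rangle\le K\max_{x_i,y_j\in\{\pm1\}}\sum_{i,j}A_{ij}x_iy_j .
\]
See \cite{Pis} for its role in functional analysis, quantum information and optimization.

Krivine's upper bound $1.7822\ldots$ was shown not to be tight in \cite{BMMN}, and it is now known that $K_G<1.7799$ \cite{HJM,Peng}. The lower bound $1.6769\ldots$ of Davie and Reeds \cite{Dav,Ree} lasted until 2026. Heilman \cite{Hei} and Jones and Malavolta \cite{JM} then raised it by $10^{-26}$ and $10^{-12}$, by subtracting a small multiple of the degree-3 Hermite projection $\Pi_3$. Saha et al.\ \cite{SLX} reached $6\pi/11\approx1.7135$. Heilman, Jones and Malavolta \cite[Theorem 1.1]{HJM} reached $1.773$, through a reduction to thousands of numerical inequalities. We improve on their bound.

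\begin{theorem}\label{thm:main}
$K_G>1.7735$.
\end{theorem}

The proof uses no computer certificate. Its numerical input is a table with twelve rows and a few dozen values of standard functions.

\paragraph{Related work.}
We take from Saha et al.\ \cite{SLX} the idea of splitting a pair of strategies into its agreement and disagreement parts and slicing along the linear part of the former. Treating an independent Gaussian as a variable of degree 3 comes from \cite{SLX,HJM}. One consequence of Theorem~\ref{thm:chaos} below is that $\val(\Pi_3)\le2/\pi$. This is asserted for every degree in \cite[Example 3.1]{HJM}, but the example gives no proof and we know of none. Our proof starts from the Malliavin--Stein method \cite{NP} and from the spectral approach to fourth moment theorems \cite{Led,ACP}. We use nothing from the certificate of \cite{HJM}, and have not compared our intermediate estimates with it.

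\subsection{Why is \texorpdfstring{$\Pi_1-c\Pi_3$}{the game} a hard instance?}

The term $\Pi_1$ rewards two players who answer with the same half-space. The term $-c\Pi_3$ rewards them for disagreeing according to a cubic polynomial. A compromise is
\[
f,g=\sign\big(\sqrt t\,X_1\pm\sqrt{1-t}\,P\big),
\]
where $P$ is a normalized sum of many terms $\He_3(X_i)$, $i\ge2$. Since $P$ is asymptotically Gaussian, the value tends to $\frac2\pi\big(t-\frac c6t^3+c(1-t)\big)$. For $c=0.696$ the best $t$ gives $\frac2\pi\cdot0.8854\ldots$. We show that no strategy exceeds $\frac2\pi\cdot0.8857$.

The players would do much better if some cubic $P$ were nearly $\pm1$-valued. Section~\ref{sec:chaos} rules this out. They might also gain by letting $P$ depend on $X_1$, and Section~\ref{sec:game} bounds that gain.

\section{Preliminaries}

Expectations and norms are with respect to standard Gaussian measure. Let $\Pi_k$ project onto the $k$th \emph{chaos}, the span of the Hermite polynomials of degree $k$, and let $W_k(F)=\|\Pi_kF\|_2^2$. A \emph{Hermite projection game} is an operator $A=\sum_kc_k\Pi_k$ with bounded coefficients. Its value is $\val(A)=\sup_n\sup_{f,g:\R^n\to\{\pm1\}}\langle Af,g\rangle$.

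\begin{proposition}[{\cite[Section 2]{JM}}]\label{prop:sdp}
Every Hermite projection game satisfies $K_G\val(A)\ge\sup_k|c_k|$.
\end{proposition}

For a tensor $T$ of order $k$ put $\cI_k(T)=\Pi_k\langle T,X^{\otimes k}\rangle$. Then $\|\cI_k(T)\|_2^2\le k!\|T\|^2$. If $T$ is symmetric, equality holds, and so does the product formula \cite[Section 2.7]{NP}
\[
\cI_k(T)^2=\sum_{j=0}^kj!\binom kj^2\cI_{2k-2j}(T\otimes_jT),
\]
where $\otimes_j$ contracts $j$ pairs of indices.

We use three elementary inequalities, for $\alpha,\beta,\varrho>0$. They follow from Cauchy--Schwarz, H\"older and AM--GM respectively. The first holds in any Hilbert space, provided its denominator is positive.
\begin{align}
\alpha\|x\|^2-\beta\|y\|^2&\le\frac{\|x+\theta y\|^2}{1/\alpha-\theta^2/\beta},\label{eq:cs}\\
|x+y|^{4/3}&\le(1+\varrho^{-3})^{1/3}\big(|x|^{4/3}+\varrho|y|^{4/3}\big),\label{eq:holder}\\
\alpha|x|+\beta x^2&\ge(27\alpha^2\beta/4)^{1/3}|x|^{4/3}.\label{eq:amgm}
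\end{align}

\section{The game \texorpdfstring{$\Pi_3$}{Pi3}}\label{sec:chaos}

Let $\nu=\sqrt{2/\pi}$.

\begin{theorem}\label{thm:chaos}
Let $P$ lie in the third chaos on $\R^n$, let $Z$ be an independent standard Gaussian, and let $s\in\R$. Then $\E|P+sZ|\le\nu\sqrt{\|P\|_2^2+s^2}$.
\end{theorem}

Let $\mathcal H$ be the finite-dimensional space of all such sums. Fix $p=P+sZ$ maximizing $\E|p|$ on the unit sphere of $\mathcal H$, and call the maximum $\nu^*$. Since $Z\in\mathcal H$, we have $\nu^*\ge\nu$. The law of $p$ has no atoms, so we may differentiate at the maximum to get
\begin{equation}\label{eq:first}
\E[\sign(p)q]=\nu^*\E[pq]\qquad(q\in\mathcal H).
\end{equation}
Write $P=\cI_3(T)/\sqrt6$ with $T$ symmetric. The matrix $M=T\otimes_2T=\frac13\E[\nabla P\nabla P^\top]$ is positive semidefinite with trace at most 1. Put
\[
m=\tr M^2,\qquad\eta=\cI_2(M),\qquad\zeta=\tfrac12\cI_4(T\otimes_1T),\qquad\xi=\zeta+2\eta,\qquad\ell=\tr(M\nabla^2P).
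\]

\begin{lemma}\label{lem:moments}
$\E\eta^2=2m$, $\E\xi\eta=4m$, $\E\ell^2\le3.36m$ and $\E p^2\eta^2\le47m$.
\end{lemma}
\begin{proof}
The two equalities are immediate. For the inequalities we first show that $\|M\|_{\rm op}\le0.56$.

Let $z$ be the coordinate along a top eigenvector of $M$. Expand $p=\sum_{j=0}^3h_j(z)p_j$, where $h_j=\He_j/\sqrt{j!}$ and $p_j$ does not depend on $z$. The $p_j$ are orthogonal, and $\sum_jj\|p_j\|_2^2=3\|M\|_{\rm op}$. The numbers $d_j=\E[e^{z^2/4}]\E[h_j^2e^{-z^2/4}]$ equal $\frac2{\sqrt3}\cdot(1,\frac23,\frac12,\frac{11}{27})$. Take $q=\sum_jh_jp_j/d_j$ and $\Sigma=\sum_j\|p_j\|_2^2/d_j$. By \eqref{eq:first},
\[
\nu^*\Sigma\le\E|q|\le\big(\E[e^{z^2/4}]\E[q^2e^{-z^2/4}]\big)^{1/2}=\sqrt\Sigma ,
\]
so $\Sigma\le\pi/2$. Since $1/d_j\ge\frac{\sqrt3}2(1+\frac{16}{33}j)$, we get $1+\frac{16}{11}\|M\|_{\rm op}\le\pi/\sqrt3$. Hence $m\le\|M\|_{\rm op}\le0.56$.

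As a map from matrices to vectors, $T$ satisfies $TT^*=M$. Thus $\E\ell^2=6\|T(M)\|^2\le6\|M\|_{\rm op}m\le3.36m$. The components of $P^2$ in degrees 2 and 4 are $3\eta$ and $3\zeta$, with squared norms at most $18m$ and $54m$. Those of $\eta^2$ have squared norms at most $32m^2$ and $24m^2$. Therefore $\E p^2\eta^2\le2m+60m^{3/2}\le47m$.
\end{proof}

Let $\cL U=U''-xU'$. For $k>-1$ define the even function
\[
w_k(x)=\int_0^\infty t^ke^{-|x|t-t^2/2}\,dt\Big/\int_0^\infty t^{k+1}e^{-t^2/2}\,dt .
\]
Integration by parts in $t$, together with $w_k'(0+)=-1$, gives $\cL w_k=(k+1)w_k-2\delta_0$ as distributions. Also $w_1(0)=\nu$ and $w_1''=3w_3-2\delta_0$. Set
\[
\alpha=\tfrac9{10}w_3+\tfrac1{10}w_{-1/3},\qquad\beta=\tfrac98w_3-\tfrac18w_{1/3}.
\]

\begin{lemma}\label{lem:stein}
With all functions evaluated at $p$,
\begin{align}
\nu^*-\nu&=\E\big[-\alpha\xi^2+2(\alpha-\beta)\xi\eta\big],\label{eq:id1}\\
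3m\nu^*&=\E\big[\xi\,(w_{1/3}\,\eta-w_{-1/3}'\,\ell)\big].\label{eq:id2}
\end{align}
\end{lemma}
\begin{proof}
Let $L=L_X+3L_Z$, where $L_X$ and $L_Z$ are the Ornstein--Uhlenbeck generators in $X$ and $Z$. Then $Lp=-3p$. The product formula gives $|\nabla P|^2+3s^2=3(1+\xi)$. So if $U'$ is Lipschitz, $L[U(p)]=3(\cL U)(p)+3U''(p)\xi$. For $q$ in the $j$th chaos of $X$, self-adjointness of $L$ yields
\[
\E\big[(\cL U+\tfrac j3U)(p)\,q\big]=-\E[U''(p)\,\xi q].
\]
We apply this five times, with $U$ even in the first four rows and odd in the last.
\[
\begin{array}{c|c|c|l}
q&U&\cL U+\frac j3U&\text{conclusion}\\\hline
1&U''=w_1&\nu-|x|&\nu^*-\nu=\E[w_1\xi]\\
\zeta&U''=\alpha&w_1+\text{const}&\E[w_1\zeta]=-\E[\alpha\xi\zeta]\\
\eta&U''=\beta&w_1+\text{const}&\E[w_1\eta]=-\E[\beta\xi\eta]\\
\eta&U''=w_{1/3}&-|x|+\text{const}&\E[|p|\eta]=\E[w_{1/3}\xi\eta]\\
\ell&U'=w_{-1/3}&-\sign x&\E[\sign(p)\ell]=\E[w_{-1/3}'\xi\ell]
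\end{array}
\]
The third column follows from $(\cL U)'=(\cL-1)U'$, $(\cL U)''=(\cL-2)U''$ and parity. For example, $(\cL-\frac23)\alpha=(\cL-\frac43)\beta=3w_3-2\delta_0=w_1''$. The first three rows give \eqref{eq:id1}.

Gaussian integration by parts gives $\E[|p|\eta]=\E[\sign(p)X^\top M\nabla P]$. The polynomial $q=X^\top M\nabla P-\ell$ lies in the third chaos, and $\E[pq]=\E[\nabla P^\top M\nabla P]=3m$. By \eqref{eq:first}, $\E[|p|\eta]=3m\nu^*+\E[\sign(p)\ell]$. The last two rows now give \eqref{eq:id2}.
\end{proof}

\begin{lemma}\label{lem:table}
Let $\omega=0.06+\alpha-\beta+0.1w_{1/3}$. For $x\ne0$,
\[
\frac{\omega^2}{0.408+x^2/6000}+\frac{(w_{-1/3}')^2}4\le\alpha .
\]
\end{lemma}
\begin{proof}
Assume $x>0$. Each $w_k$ is completely monotone. By Chebyshev's association inequality, $w_j/w_k$ decreases when $j>k$, and so does $|w_k'|/w_k$. In particular $w_3\le w_{1/3}$, since this holds at 0. Hence $\omega=0.06+0.1w_{-1/3}+0.225(w_{1/3}-w_3)$ lies in $[0,0.461]$.

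Let $\Theta=\alpha-\omega^2/0.408-(w_{-1/3}')^2/4$. Since $\omega''\ge-0.225w_3''$, we have
\[
\Theta''\le K:=0.1w_{-1/3}''+1.41w_3'',
\]
and $K$ is decreasing. The values below can be computed from $w_k=\sum_jc_jx^j$, where $c_0=\Gamma(\frac{k+1}2)/(\sqrt2\,\Gamma(\frac{k+2}2))$, $c_1=-1$ and $c_{j+2}=\frac{j+k+1}{(j+1)(j+2)}c_j$. The four middle columns are accurate to $10^{-4}$.
\[
\begin{array}{l|cccc|ll}
x&w_{-1/3}&|w_{-1/3}'|&w_{1/3}&w_3&\Theta\ge&K\le\\\hline
0&1.6782&1.0000&1.0321&0.5319&0.112&3.12\\
0.25&1.4592&0.7655&0.8197&0.3372&0.060&1.78\\
0.5&1.2897&0.5997&0.6653&0.2197&0.031&1.04\\
0.75&1.1556&0.4796&0.5503&0.1467&0.016&0.63\\
1&1.0474&0.3905&0.4628&0.1003&0.0081&0.39\\
1.25&0.9585&0.3232&0.3949&0.0701&0.0043&0.25\\
1.5&0.8845&0.2713&0.3413&0.0500&0.0027&0.17\\
1.75&0.8220&0.2307&0.2982&0.0363&0.0023&0.11\\
2&0.7685&0.1984&0.2632&0.0268&0.0025&0.075\\
2.5&0.6819&0.1510&0.2103&0.0153&0.0036&0.038\\
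3&0.6150&0.1188&0.1728&0.0092&0.0047&0.021\\
4&0.5181&0.0791&0.1242&0.0038&0.0063&
\end{array}
\]
For consecutive nodes $x<x'$ we have $\min\{\Theta(x),\Theta(x')\}\ge K(x)(x'-x)^2/8$. So $\Theta\ge0$ on $(0,4]$.

For $x\ge4$ put $y=w_{-1/3}(x)\le0.52$. The last row and monotonicity give $\omega\le0.06+0.154y$ and $\alpha-(w_{-1/3}')^2/4\ge0.0969y$. Substituting $t\to t/x$ in the integral shows that $x^{2/3}y$ increases, so $x^2\ge2.2/y^3$. It therefore suffices that
\[
0.0036\le y(0.021-0.024y)+3.5\cdot10^{-5}y^{-2}.
\]
For $0.24\le y\le0.52$ the first term is enough. For $y\le0.24$ the right side is at least $0.015y+3.5\cdot10^{-5}y^{-2}\ge0.0037$, by AM--GM.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chaos}]
Add \eqref{eq:id1}, $0.2$ times \eqref{eq:id2}, and $0.12$ times the identity $4m=\E\xi\eta$. With $\psi=\omega\eta-0.1w_{-1/3}'\ell$, this gives
\[
\nu^*-\nu+(0.48+0.6\nu^*)m=\E[-\alpha\xi^2+2\xi\psi]\le\E[\psi^2/\alpha].
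\]
By Lemma~\ref{lem:table} and Cauchy--Schwarz, $\psi^2/\alpha\le(0.408+p^2/6000)\eta^2+0.04\ell^2$. By Lemma~\ref{lem:moments} this has expectation at most $0.9583m$. Since $0.48+0.6\nu^*>0.9587$, we conclude that $\nu^*\le\nu$.
\end{proof}

\section{The game \texorpdfstring{$\Pi_1-c\Pi_3$}{Pi1 - c Pi3}}\label{sec:game}

Fix $c=0.696$ and $A=\Pi_1-c\Pi_3$.

\begin{theorem}\label{thm:game}
$\val(A)\le\frac2\pi\cdot0.8857$.
\end{theorem}

Given $f,g:\R^n\to\{\pm1\}$, put $u=(f+g)/2$ and $h=(f-g)/2$. Then $|u|+|h|=1$ and $\langle Af,g\rangle=\langle Au,u\rangle-\langle Ah,h\rangle$. Choose coordinates $(x,y)\in\R\times\R^{n-1}$ in which $\Pi_1u$ is a nonnegative multiple of $x$. From now on $\E$ averages over $y$, and we integrate in $x$ against $d\mu=\frac12e^{-x^2/2}dx$, which has mass $\sqrt{\pi/2}$. Define
\[
U_j=\E\int u\He_j\,d\mu,\qquad r=\big(U_1^2-\tfrac c6U_3^2\big)_+^{1/2},\qquad Y=\tfrac\pi2\big(cW_3(h)-W_1(h)\big).
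\]
Keeping only the $\He_3(x)$ component of $\Pi_3u$, we obtain $\frac\pi2\langle Af,g\rangle\le r^2+Y$. Two lemmas bound the right side.

\begin{lemma}\label{lem:far}
$Y\le\min\{1.1691-1.0891r,\ \ 1.39575-1.4333r,\ \ 1.46545-1.5264r\}$.
\end{lemma}

\begin{lemma}\label{lem:near}
If $r\ge0.815$, then $r^2+Y\le0.8857$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:game} from Lemmas~\ref{lem:far} and \ref{lem:near}]
Theorem~\ref{thm:chaos} gives $\|\Pi_3h\|_2^2\le\|\Pi_3h\|_1\le\nu\|\Pi_3h\|_2$. So $Y\le c$, which settles $r\le0.435$. Use the three bounds of Lemma~\ref{lem:far} on $[0.435,0.6585]$, $[0.6585,0.75]$ and $[0.75,0.815]$ respectively. Each bounds $r^2+Y$ by a convex function of $r$. The larger endpoint values are below $0.88556$, $0.88555$ and $0.88567$. Lemma~\ref{lem:near} covers the remaining $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:sdp} and Theorem~\ref{thm:game}, $K_G\ge\pi/1.7714>1.7735$.
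\end{proof}

\subsection{Slice analysis}

Let $H_j(y)=\int h\He_j\,d\mu$, $F=H_0$ and $R_\eps=\int(x^2-\eps)h\,d\mu=H_2+(1-\eps)F$. Expanding in $x$,
\[
Y=cW_3(F)+\cO+\tfrac c2W_1(H_2)-W_1(F),\qquad\cO:=cW_2(H_1)+\tfrac c6(\E H_3)^2-(\E H_1)^2 .
\]
By \eqref{eq:cs}, and by $W_3(F)\le\E F^2-W_1(F)$ for the second line, every $\eps\in[0,1]$ satisfies
\begin{align}
Y&\le cW_3(F)+\cO+\kappa_\eps W_1(R_\eps),&1/\kappa_\eps&=2/c-(1-\eps)^2,\label{eq:Y1}\\
Y&\le c\E F^2+\cO+\kappa_\eps'W_1(R_\eps),&1/\kappa_\eps'&=2/c-(1-\eps)^2/(1+c).\label{eq:Y2}
\end{align}
Let $h_o$ be the odd part of $h$ in $x$. Suppose a Hilbert norm on odd functions of $x$ satisfies
\begin{equation}\label{eq:odd}
cH_1^2\le\|h_o\|^2\qquad\text{and}\qquad\tfrac c6H_3^2-H_1^2\le\|h_o\|^2 .
\end{equation}
Applying the first inequality to $h_o-\E h_o$ and the second to $\E h_o$ shows that $\cO\le\E\|h_o\|^2$.

We compare each slice $h(\cdot,y)$ with the indicator of a strip. Put
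\[
m_j(\tau)=\int_0^\tau x^je^{-x^2/2}dx,\qquad I=e^{-\tau^2/2},
\]
and define $\tau=\tau(y)\in[0,\infty]$ by $m_0(\tau)=|F|$. In statements about one slice we assume $F\ge0$, replacing that slice by its negative if necessary. For $a=\alpha_1x+\alpha_3x^3$ with $\alpha_1,\alpha_3\ge0$, define
\[
\delta_a=\int|a||h|\,d\mu-\int_{|x|<\tau}|a|\,d\mu,\qquad\Delta=\int x^2h\,d\mu-m_2,\qquad\bar\Delta=\sqrt{\pi/2}-m_2 .
\]
Thus $R_\eps=m_2-\eps m_0+\Delta$ and $\Delta\le\bar\Delta$. We abbreviate $a_k=x+kx^3$ and $\delta_k=\delta_{a_k}$. Direct integration gives
\begin{equation}\label{eq:strip}
\int|a|(1-|h|)\,d\mu=I\,(\alpha_1+2\alpha_3+\alpha_3\tau^2)-\delta_a .
\end{equation}
We may assume $r>0$, since Lemma~\ref{lem:far} follows from $Y\le c$ when $r=0$. Then the reverse Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:budget}
\E\int|a|(1-|h|)\,d\mu\ge(\alpha_1+3\alpha_3)U_1+\alpha_3U_3\ge rN(a),\qquad N(a)^2:=(\alpha_1+3\alpha_3)^2-6\alpha_3^2/c .
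\end{equation}

For a function $j$ let $T_j(t)=\int_{|x|>t}j\,d\mu$. Let $T^*(t)=(F-m_0(t))_+$ be the corresponding function for the strip, and put $D=T_h-T^*$. Then $\Delta=\int_0^\infty2tD\,dt$. Since $h\le1$, we have $D\ge0$ on $[0,\tau]$, and $T^*=0$ beyond $\tau$.

\begin{lemma}\label{lem:linear}
$\delta_a\ge\sqrt{3\alpha_1\alpha_3}\,|\Delta|$ and $\delta_a\ge\int|a|h_-\,d\mu$, where $h_-$ is the negative part of $h$.
\end{lemma}
\begin{proof}
We have $\delta_a=\int_0^\infty a'(T_{|h|}-T^*)\,dt$ and $a'(t)\ge2t\sqrt{3\alpha_1\alpha_3}$. Also $T_{|h|}-T^*$ is at least $|D|$ and at least $T_{h_-}$.
\end{proof}

The next lemma controls $\cO$ with no loss on strips. Let $\varphi(t)=(1+0.48t^2)e^{t^2/2}$ for $t\ge\frac34$, and extend $\varphi$ linearly to $\varphi(0)=0$. Define
\[
\cE=0.421\int_0^\infty\varphi'\,\big(T_h^2-(T^*)^2\big)\,dt,\qquad d_\eps=\Big(-\int(x^2-\eps)_+h\,d\mu\Big)_+ .
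\]

\begin{lemma}\label{lem:quadratic}
We have $\cO\le\E[0.842\,\delta_{0.16}-\cE]$. On every slice,
\[
0.842\,\delta_{0.16}\ge\cE\ge\max\big\{\Delta^2/3,\ \ 0.3694\,d_{0.35}^2,\ \ 0.315\,\Delta_+^2/\bar\Delta\big\}.
\]
\end{lemma}
\begin{proof}
Let $\tilde a(x)=\int_0^{|x|}\varphi(t)e^{-t^2/2}dt$. For $j:[0,\infty)\to[-1,1]$, write $\tilde j=je^{-x^2/2}$. Bounding $|j|$ by 1 at the smaller of the two points gives
\[
\int_0^\infty\varphi'(t)\Big(\int_t^\infty\tilde j\Big)^2dt=\iint\varphi(\min\{x,x'\})\tilde j(x)\tilde j(x')\,dx\,dx'\le2\int_0^\infty\tilde a\,|\tilde j| ,
\]
with equality for $j=\mathbf 1_{[0,\tau]}$. Average this over $j(x)=h(\pm x)$ and subtract the equality case. With $T_o=T_{\sign(x)h}$ and $\|h_o\|^2:=0.421\int\varphi'T_o^2$, we get $\cE+\|h_o\|^2\le0.842\,\delta_{\tilde a}$. The function $(1+0.48t^2)e^{t^2/2}/t$ decreases on $(0,\frac34]$. So $\tilde a'\le a_{0.16}'$ on $(0,\infty)$, and $\delta_{\tilde a}\le\delta_{0.16}$.

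Next we verify \eqref{eq:odd}. Let $J_i=\int_0^\infty t^{2i}/\varphi'$. On $[0,\frac34]$ we have $\varphi'=2.24330\ldots$. On $[\frac34,\infty)$, the substitution $v=t^2/2$ reduces the $J_i$ to
\[
\int_{9/32}^\infty\frac{e^{-v}}v\,dv\approx0.953944,\qquad\int_{9/32}^\infty\frac{e^{-v}\,dv}{1.96+0.96v}\approx0.252926 .
\]
This gives $(J_0,J_1,J_2)\approx(0.51574,0.31561,0.56096)$. Now $H_1=\int T_o$ and $H_3+0.6H_1=\int(3t^2-2.4)T_o$. By Cauchy--Schwarz and \eqref{eq:cs}, the conditions \eqref{eq:odd} follow from
\[
cJ_0<0.421,\qquad9J_2-14.4J_1+5.76J_0<3.476<0.421\,(6/c-0.36).
\]

For the lower bounds on $\cE$, note that $T_h^2-(T^*)^2\ge D^2$ and $d_\eps\le\int_{\sqrt\eps}^\infty2t|D|$. The first two bounds follow by Cauchy--Schwarz, since $J_1<0.3157$ and $\int_{\sqrt{0.35}}^\infty t^2/\varphi'<0.2849$.

For the third, let $Q(t)=\int_t^\infty e^{-x^2/2}dx$. We claim that $\varphi'Q\ge1.5t$. For $t\le\frac34$ this follows from $Q(\frac34)>0.56$. For $t\ge\frac34$ use Birnbaum's inequality \cite{Bir}, $e^{t^2/2}Q\ge\rho:=2/(t+\sqrt{t^2+4})$. It gives $\varphi'Q/t\ge\rho+0.48(\rho^{-1}+\rho^3)$, whose minimum is $1.5009\ldots$. Since $T_h\le Q$, we also have $T_h^2-(T^*)^2\ge D_+^2Q/(Q-T^*)$. Hence $\cE\ge0.315\int2tD_+^2/(Q-T^*)$. Cauchy--Schwarz finishes the proof, because $\int2t(Q-T^*)=\bar\Delta$.
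\end{proof}

Finally, we restate Theorem~\ref{thm:chaos} in terms of strips.

\begin{lemma}\label{lem:transverse}
Let $F$ be any function of $y$ with $|F|=m_0(\tau)$.
\begin{enumerate}
\item[(i)] For $P$ in the third chaos and $s\ge0$, we have $\E[PF]+s\E I\le\sqrt{\|P\|_2^2+s^2}$. In particular $W_3(F)+(\E I)^2\le1$.
\item[(ii)] Let $(k,\gamma,\bar W)$ be $(0.13,0.2088,0.305)$ or $(0.155,0.2364,0.151)$, and let $W=\min\{W_3(F),\bar W\}$. Then $\E[m_1+km_3]\ge W/2+\gamma W^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G_s(z)=\int|z+sx|\,d\mu=\int\max\{|z|,s|x|\}\,d\mu$. Theorem~\ref{thm:chaos} says that $\E G_s(P)\le\sqrt{\|P\|_2^2+s^2}$. Since $G_s(z)\ge|z|m_0+sI$, part (i) follows.

For (ii), let $\Psi(z)=\int(|z|-|a_k|)_+d\mu$, so that $m_1+km_3\ge zF-\Psi(z)$. Put $b=1+6k$. At $z=a_k(t)$, with $v=t^2/2$, the second derivative is $\chi:=\Psi''(z)=e^{-v}/(1+6kv)$. Then
\[
-\frac{d\chi}{d(z^2/2)}=b\chi^2\,\frac{(1+6kv/b)\,e^v}{(1+2kv)(1+6kv)}\ge b\chi^2\ge b(2\chi-1).
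\]
The first inequality holds by comparing Taylor coefficients, as $1+6k/b\ge8k$ and $\frac12\ge12k^2$. Hence $\Psi''\le\frac12+\frac12e^{-bz^2}$. Integrating twice, $\Psi\le z^2/4+\frac s2(G_s-s)$ with $s^2=1/(2b)$.

Define $\lambda\ge1$ by $bW=(\lambda^2-1)(\lambda+1)^2/(8\lambda^2)$. Take $P$ to be the nonnegative multiple of $\Pi_3F$ with $\|P\|_2^2=s^2(\lambda^2-1)$. Then
\[
\E[m_1+km_3]\ge\|P\|_2\sqrt W-\frac{\|P\|_2^2}4-\frac{s^2(\lambda-1)}2=\frac W2+\frac{4b\lambda^2(\lambda^2+1)}{(\lambda+1)^6}\,W^2 .
\]
The coefficient of $W^2$ decreases in $\lambda$. In the two cases $\lambda\le1.635$ and $\lambda\le1.326$, so it is at least $\gamma$.
\end{proof}

\subsection{Strategies far from a half-space}

Here the bound $W_1(R_\eps)\le\E R_\eps^2$ is enough.

\begin{lemma}\label{lem:even}
The following hold on every slice.
\begin{enumerate}
\item[(i)] $0.992R_{0.54}^2\le2\delta_{0.1}+\max\{0.0626,\ 0.33-1.68I\}$.
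\item[(ii)] If $a=\alpha_1x+\alpha_3x^3$ with $\sqrt{\alpha_1\alpha_3}\ge0.073$, then
\[
0.408R_{0.35}^2\le\cE+\delta_a+\max\{0.00726,\ 0.206-0.47I,\ 0.2596-0.867I,\ 0.2708-1.197I\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Write $R=R_\eps$, $d=d_\eps$, $e=\int(\eps-x^2)_+d\mu$ and $\bar d=\int(x^2-\eps)_+d\mu$. Then $e\le0.2511$, $\bar d\le0.8276$ in (i), and $e\le0.13339$, $\bar d\le0.9481$ in (ii). We use Lemmas~\ref{lem:linear} and \ref{lem:quadratic} in three cases.

\emph{Case 1: $R\le0$.} Here $|R|\le e+d$ and $d\le\int(x^2-\eps)_+h_-\,d\mu\le\bar d$. In (i), $2a_{0.1}(x)\ge1.32(x^2-0.54)$ for $x\ge0$, so $2\delta_{0.1}\ge1.32d\ge0.992(2e+d)d$. In (ii), $|a|\ge0.146x^2$, so $\cE+\delta_a\ge0.3694d^2+0.146d\ge0.408(2e+d)d$. What remains is $0.992e^2\le0.0626$, respectively $0.408e^2\le0.00726$.

\emph{Case 2: $R>0$ and $\tau\le1$.} Here $m_2\le\eps m_0$, so $R\le\Delta\le\sqrt{\pi/2}$. In (i), $R\le e+\bar d$ gives $0.992R^2\le1.095\Delta\le2\delta_{0.1}$. In (ii), $0.408R^2\le\Delta^2/3+0.126\Delta\le\cE+\delta_a$.

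\emph{Case 3: $R>0$ and $\tau\ge1$.} Write $\Delta_+=t\bar\Delta$ with $t\in[0,1]$. The left side minus $2\delta_{0.1}$, respectively minus $\cE+\delta_a$, is at most
\[
\Lambda=\max_{0\le t\le1}\big\{\kappa\,(m_2-\eps m_0+t\bar\Delta)_+^2-(\beta_1t+\beta_2t^2)\bar\Delta\big\}.
\]
Here $(\kappa,\beta_1,\beta_2)$ is $(0.992,1.095,0)$ in (i) and $(0.408,0.126,0.315)$ in (ii). Since $dm_2/dI=-\tau$ and $dm_0/dI=-1/\tau$, the function $m_2$ is convex in $I$ and $m_0$ is concave in $I$. So $\Lambda$ is convex in $I$, and it suffices to check each affine bound at the ends of an interval. Maximizing the quadratic in $t$ gives
\[
\begin{array}{c|ccc|ccccc}
&\multicolumn{3}{c|}{\text{(i)}}&\multicolumn{5}{c}{\text{(ii)}}\\
\tau&1&1.9&\infty&1&1.3&2&2.6&\infty\\\hline
\Lambda\le&0&0.053&0.33&0&0.004&0.14225&0.23003&0.2708
\end{array}
\]
The listed affine functions, in order, dominate $\Lambda$ on the successive intervals.
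\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:far}]
We use repeatedly the calculus bound
\begin{equation}\label{eq:exp}
I\,(\beta+\alpha\tau^2)\le2\alpha\,e^{\beta/(2\alpha)-1}\qquad(\alpha>0).
\end{equation}

\emph{First bound.} Let $a=a_{0.1}$. We have $\int x^2/|a|\,d\mu=\int_0^\infty e^{-v}(1+v/5)^{-1}dv<0.8522$ and $\int(x^3-2x)^2/|a|\,d\mu\le4$. By Cauchy--Schwarz and \eqref{eq:cs} with $\theta=1$, the norm $\|h_o\|^2=0.594\int|a|h_o^2\,d\mu$ satisfies \eqref{eq:odd}.

The even part $h_e$ of $h$ takes values in $\{0,\pm\frac12,\pm1\}$. Write $h_e=(h^1+h^2)/2$, with $h^1=h_e\mathbf 1_{|h_e|=1}$ and $h^2=\sign(h_e)\mathbf 1_{h_e\ne0}$. Put $\lambda_1=0.5785$ and $\lambda_2=0.2815$. Checking the possible values of $(h(x),h(-x))$ shows that
\[
0.594h_o^2-0.43\big(|h(x)|+|h(-x)|\big)\le-\lambda_1|h^1|-\lambda_2|h^2| .
\]
Let $F^i,I^i,R^i$ be the quantities $F,I,R_{0.54}$ for $h^i$. Since $\kappa_{0.54}(\lambda_1^{-1}+\lambda_2^{-1})/2<0.992$, Cauchy--Schwarz gives $\kappa_{0.54}R_{0.54}^2\le0.992\sum_i\frac{\lambda_i}2(R^i)^2$. By \eqref{eq:Y1} and \eqref{eq:budget}, and then by \eqref{eq:strip}, Lemma~\ref{lem:even}(i) and \eqref{eq:exp},
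\begin{align*}
Y+0.86N(a)r&\le cW_3(F)+\sum_i\frac{\lambda_i}2\E\Big[0.992(R^i)^2+2\int|a|(1-|h^i|)\,d\mu\Big]\\
&\le cW_3(F)+\sum_i\frac{\lambda_i}2\big(0.3376+2.15\E I^i\big).
\end{align*}
Let $P=c\Pi_3F$ and $v=\|P\|_2^2$, so that $cW_3(F)=\E[P(F^1+F^2)]-v/c$. By Lemma~\ref{lem:transverse}(i), the last line is at most
\[
0.1452+\sum_i\sqrt{v+(1.075\lambda_i)^2}-v/c\le0.1452+1.0239 .
\]
For the last step use $\sqrt z\le z/(2\rho_i)+\rho_i/2$ with $\rho_1=0.815$ and $\rho_2=0.6074$. Finally, $0.86N(a)>1.0891$.

\emph{Second and third bounds.} Take $a=\alpha_1x+\alpha_3x^3$ from this table.
\[
\begin{array}{cc|cccc}
\alpha_1&\alpha_3&b&B_0&c+b^2/c+B_0\le&N(a)\ge\\\hline
1.018&0.165&0.5405&0.2800&1.39575&1.4333\\
1.130&0.154&0.5855&0.2769&1.46545&1.5264
\end{array}
\]
In both rows $2b=\alpha_1+2\alpha_3-0.267$, and $a-0.842a_{0.16}$ satisfies the hypothesis of Lemma~\ref{lem:even}(ii). Let $\Lambda(I)$ now denote the maximum in that statement. Since $\kappa_{0.35}<0.408$, \eqref{eq:Y1} and Lemma~\ref{lem:quadratic} give $Y\le cW_3(F)+\E[\delta_a+\Lambda(I)]$. Applying \eqref{eq:exp} to each of the four affine pieces gives $\Lambda(I)+I(0.267+\alpha_3\tau^2)\le B_0$. By \eqref{eq:strip}, \eqref{eq:budget} and Lemma~\ref{lem:transverse}(i),
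\[
Y+N(a)r\le c\big(1-(\E I)^2\big)+2b\E I+B_0\le c+b^2/c+B_0 .\qedhere
\]
\end{proof}

\subsection{Strategies near a half-space}

Now we need a better bound on $W_1(R_\eps)$. A standard Gaussian has fourth moment 3, so H\"older's inequality gives
\begin{equation}\label{eq:hyper}
W_1(R_\eps)\le\sqrt3\,X_\eps^{3/2},\qquad X_\eps:=\E|R_\eps|^{4/3}.
\end{equation}
Put $q=3^{-4/3}$ and $C_k=24q/(1+6k)$.

\begin{lemma}\label{lem:power}
For $k\ge\frac18$, $b\ge0$ and all $\tau$,
\[
\big|m_2-\tfrac b3m_0\big|^{4/3}\le C_k\big(m_1+km_3-\tfrac12m_0^2\big)-\tfrac43qb\,m_0^2+\tfrac23qb^2 .
\]
\end{lemma}
\begin{proof}
First let $b=0$. Put $z(\tau)=(3m_2)^{1/3}/\tau\le1$. Both sides vanish at $\tau=0$. After differentiating, it suffices to show that
\[
(1+6k)z-6k\le\frac{6(\tau-m_0)}{\tau^3}=\int_0^1z(\tau\sqrt t)^3\,dt ,
\]
where the equality follows from $(1-m_0/\tau)'=m_2/\tau^2$. Jensen's inequality gives $z^3=\int_0^13t^2e^{-\tau^2t^2/2}dt\ge I^{3/5}$. Hence $(z^{-2}-1)/\tau^2$, whose derivative is $2\tau^{-3}(1-Iz^{-5})$, is nondecreasing. The integral is therefore at least
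\[
\int_0^1\big(1+(z^{-2}-1)t\big)^{-3/2}dt=\frac{2z^2}{1+z}\ge\frac{7z-3}4\ge(1+6k)z-6k .
\]

For general $b$, let $\sigma=(3m_2)^{1/3}$. Since $dm_2/dm_0=\tau^2\ge m_0^2$, we have $m_0\le\sigma$. It remains to prove $|\sigma^3-bt|^{4/3}+\frac43bt^2\le\sigma^4+\frac23b^2$ for $t\in[0,\sigma]$. By convexity we need only $t=0$, which is trivial, and $t=\sigma$. That case is the AM--GM inequality $\sigma^{4/3}|\sigma^2-b|^{4/3}\le\frac13\sigma^4+\frac23(\sigma^2-b)^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:near}]
Choose $k$ and $\gamma$ according to $r$ from the table below. Let $B=1+2k-rN(a_k)$, $w=\E F^2$ and $G=\E[m_1+km_3-\frac12m_0^2]$. Then \eqref{eq:budget} says
\begin{equation}\label{eq:B}
w/2+G+\E\delta_k\le B .
\end{equation}
Define $b\ge0$ by $B=b/2+\gamma b^2$. The table also records the resulting range of $b$, and three constants used below.
\[
\begin{array}{c|cc|c|ccc}
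r&k&\gamma&b&C&\lambda&K\\\hline
{[0.815,0.883]}&0.13&0.2088&[0.15,0.3031]&2.374&1.183&0.780\\
\ge0.883&0.155&0.2364&[0,0.1502]&2.132&1.121&0.783
\end{array}
\]
Put
\[
O=\E[0.842\,\delta_{0.16}-\Delta^2/3],\qquad S=2cB-cw-O,\qquad S_0=2c\gamma b^2 .
\]
By Lemma~\ref{lem:quadratic}, $O\ge\max\{\cO,0\}$.

\emph{Two preliminary bounds.} Let $W=W_3(F)$. Lemma~\ref{lem:transverse}(ii) and \eqref{eq:B} give $W\le b$ and $\E\delta_k\le(\frac12+2\gamma b)(b-W)\le0.627(b-W)$. Since $\delta_{0.16}\le\frac{16}{13}\delta_k$, it follows that $O\le0.65(b-W)$. Thus
\begin{equation}\label{eq:WO}
cW+O\le cb .
\end{equation}

Next, write $C_ka_k-0.842Ca_{0.16}=\alpha_1x+\alpha_3x^3$ and set $\varrho^3=\frac{27}4C\alpha_1\alpha_3$. In the two rows $\varrho^3>1.526$ and $\varrho^3>2.456$, so $1+\varrho^{-3}\le\lambda^3$. Lemma~\ref{lem:linear} and \eqref{eq:amgm} give $\varrho\E|\Delta|^{4/3}\le C_k\E\delta_k-CO$. Let $C'=(C_k/2+\frac43qb)/c$, which is at most $C$. By \eqref{eq:holder}, Lemma~\ref{lem:power} and \eqref{eq:B},
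\begin{align*}
X_{b/3}/\lambda&\le C_k(G+\E\delta_k)-\tfrac43qbw+\tfrac23qb^2-CO\\
&\le(C_k\gamma-\tfrac23q)b^2+C'\big(c(b-w)-O\big).
\end{align*}
Since $c(b-w)-O=S-S_0$, this reads
\begin{equation}\label{eq:X}
X_{b/3}\le X^*+\lambda C'(S-S_0),\qquad X^*:=\lambda(C_k\gamma-\tfrac23q)b^2 .
\end{equation}
In both rows $X^*\le0.589b^2$, $\sqrt3(X^*)^{3/2}\le Kb^3$ and $\lambda C'\le2.81$. We now distinguish four cases.

\emph{Case 1: $S\le S_0$.} By \eqref{eq:Y1}, \eqref{eq:hyper}, \eqref{eq:WO} and \eqref{eq:X},
\[
r^2+Y\le V:=r^2+cb+\kappa_{b/3}Kb^3 .
\]
Here $r=(1+2k-b/2-\gamma b^2)/N(a_k)$. By convexity, $\kappa_{b/3}\le0.5338-0.1635b$ for $b\le0.304$. Expanding in the first row gives
\[
V\le0.88871-0.00932b-0.15459b^2+0.5333b^3-0.103b^4 .
\]
This is convex on $[0.15,0.3031]$, with endpoint values below $0.88559$ and $0.88567$. In the second row,
\[
V\le0.885+0.02044b-0.19048b^2+0.54b^3 .
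\]
On $[0,0.1502]$ this is largest at $b=0.0828\ldots$, where it is below $0.885694$. So $V\le0.8857$ in both rows.

\emph{Case 2: $S_0<S\le0.055$.} Let $X'=X^*+2.81(S-S_0)$. For every $\eps$ we have $\kappa_\eps'\le0.438$, and $0.438\le\kappa_{b/3}$. By \eqref{eq:Y2}, \eqref{eq:hyper} and \eqref{eq:X},
\[
r^2+Y\le V-(S-S_0)+0.438\sqrt3\,\big((X')^{3/2}-(X^*)^{3/2}\big).
\]
Since $S_0\ge0.29b^2$, the midpoint of $[X^*,X']$ is at most $0.095$. By concavity of the square root, the last term is at most $0.438\sqrt3\cdot\frac32\sqrt{0.095}\cdot2.81(S-S_0)\le S-S_0$. So again $r^2+Y\le V\le0.8857$.

In the remaining cases we use $r^2+2cB\le0.9019$. This holds in both rows by convexity in $r$, the largest value being at $r=0.815$. With \eqref{eq:Y2} it gives
\begin{equation}\label{eq:rest}
r^2+Y\le0.9019-S+\kappa_\eps'W_1(R_\eps).
\end{equation}

\emph{Case 3: $0.055\le S\le0.08$.} Take $\eps=0.15$. We have $-\frac23\eps^{3/2}\le m_2-\eps m_0\le0.85m_2$. So Lemma~\ref{lem:power} with $b=0$ gives
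\[
\E|m_2-\eps m_0|^{4/3}\le1.803\cdot2cG+0.0132 .
\]
The coefficients of $2ca_k-0.842a_{0.16}$ are at least $0.55$ and $0.0462$. So Lemma~\ref{lem:linear} and \eqref{eq:amgm} give $\E|\Delta|^{4/3}\le1.803(2c\E\delta_k-O)$. By \eqref{eq:B} and \eqref{eq:holder} with $\varrho=1$, we get $X_\eps\le2^{1/3}(1.803S+0.0132)$. Since $\kappa_\eps'<0.4086$, \eqref{eq:rest} and \eqref{eq:hyper} yield
\[
r^2+Y\le0.9019-S+0.4086\sqrt6\,(1.803S+0.0132)^{3/2}.
\]
This is convex in $S$ and is below $0.885$ at both endpoints.

\emph{Case 4: $S\ge0.08$.} Take $\eps=0$. Since $x^2\le|a_{1/4}(x)|$, \eqref{eq:budget} gives $\E|R_0|\le1.5-0.815N(a_{1/4})<0.2053$. Also $|R_0|\le\sqrt{\pi/2}$. For a unit linear form $\ell(y)$, use $|\ell|\le1.4+(|\ell|-1.4)_+$ to get
\[
\E[\ell R_0]\le1.4\cdot0.2053+\int(|x|-1.4)_+\,d\mu<0.38 .
\]
By \eqref{eq:rest}, $r^2+Y\le0.9019-0.08+0.438\cdot0.38^2<0.8852$.
\end{proof}

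\end{document}
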